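# Wasserstein approximation of arbitrary order for Lévy-driven SDEs without ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohatsu-Higa, Ortiz-Latorre and Tankov constructed weak schemes of arbitrary order for SDEs driven by a Brownian motion and a scalar Lévy process with regularly varying Lévy measure. Their test functions must be smooth. We obtain a higher order in the Wasserstein distance on discrete paths, and hence for all Lipschitz functionals. The noise may be multidimensional and the coefficients may be degenerate. For smooth test functions we obtain the same order with no condition on the small jumps. We also show that replacing the driver by a finite-activity Lévy process cannot give arbitrary order in that generality.

## 1. Setting and results

Consider the equation in $\mathbb R^d$
$$X_t=x_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s+\int_0^t h(X_{s-})\,dZ_s,\qquad t\in[0,1].$$
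Here $B$ is a $k$-dimensional Brownian motion, with $k=0$ allowed. The process $Z$ is an independent $q$-dimensional Lévy process with no Gaussian part and with Lévy measure $\nu$.

Throughout, $n\ge2$ and $b,\sigma,h\in C_b^n$. This means that the derivatives of orders $1,\dots,n$ are continuous and bounded, so linear growth is allowed. Put
$$\alpha=\inf\Big\{a>0:\int_{|y|\le1}|y|^a\nu(dy)<\infty\Big\},\qquad 
\beta=\begin{cases}2,&k\ge1,\\ \max(\alpha,1),&k=0.\end{cases}$$

The *cost* $\Lambda$ of a scheme is its expected number of operations. An operation is an elementary real operation, a uniform random draw, an evaluation of a coefficient or one of its derivatives, or a draw from the normalized restriction of $\nu$ to $\{|y|>r\}$.

Like earlier moment-matching schemes, ours need a set-up that is done once for all samples. It consists of $O(\log^2\Lambda)$ moment problems of size independent of $\Lambda$. Their data are explicit polynomials in truncated moments of $\nu$.

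### Previous results

Kohatsu-Higa, Ortiz-Latorre and Tankov [1] take $q=1$ and assume that the tails of $\nu$ vary regularly at zero with index $-\alpha$, where $0<\alpha<2$. For even $n$ their main estimate gives
$$|\mathbb Ef(\hat X_1)-\mathbb Ef(X_1)|\le \ell(\Lambda)\Lambda^{1-n/\alpha}+C\Lambda^{-m}.\tag{1}$$
Here $\ell$ is slowly varying, $m$ is the order of a scheme assumed for the continuous part, and $f$ has at least $\max(n,2m+2)$ derivatives. For $f\in C^n_b$, the resulting order is at most $n/2-1$.

Tankov [2] treats $k=0$, with the flow between jumps solved exactly. He obtains order $n/\alpha-1$ for scalar stable-like noise. In any dimension he obtains order $4/\alpha-1$ for stable-like noise, and error $o(\Lambda^{-1})$ for general $\nu$. To my knowledge, these and (1) remain the best orders. The papers [3, 4] treat rougher data or more general equations with Euler-type schemes. In Wasserstein distance, Fournier [5] and Zhang [6] reach the Euler order $1/2$.

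More is known without jumps:

- Kusuoka [7] obtains arbitrary order for Lipschitz $f$ under a bracket condition.
- Davie [8] obtains higher Wasserstein orders for nondegenerate diffusions, and order one without nondegeneracy. See also Flint and Lyons [9].
- Blanchet, Jin and Liu [10] sample uniformly elliptic diffusions exactly.

### New results

The main theorem uses a condition on the small jumps alone.

**(ND)** Either $\nu=0$, or $\alpha>0$ and the following holds. A closed cone $\Gamma$ carries $\nu|_{\{|y|\le1\}}$, and for every $\alpha'<\alpha$ there are $c,r_0>0$ such that
$$\nu\{y:|y|\le r,\ |P(y)|\ge c\|P\|_r\}\ge r^{-\alpha'},\qquad \|P\|_r:=\sup_{y\in\Gamma,\,|y|\le r}|P(y)|,$$
for all $r\le r_0$ and all real polynomials $P$ of degree at most $n$ with $P(0)=0$.

*Every measure covered by (1) satisfies (ND).* Take $\Gamma=\mathbb R$ and suppose, say, that the right tail varies regularly. By equivalence of norms on polynomials, there is $m=m(n)$ such that $|P|\ge c_n\|P\|_r$ on one of the intervals $(ir/m,(i+1)r/m]$, $1\le i<m$. Each of these has mass $r^{-\alpha+o(1)}$.

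*Multidimensional stable-like measures satisfy (ND).* Suppose that, on the unit ball, $\nu$ is comparable to an $\alpha$-stable Lévy measure $\nu_0$ with any spectral measure. Take $\Gamma=\operatorname{supp}\nu_0$. If $\|P\|_1=1$, then $\nu_0\{|y|\le1,|P|>1/2\}>0$. A finite $1/4$-net of such polynomials gives a uniform lower bound with threshold $1/4$, and scaling finishes the verification.

**Theorem 1.** *Assume (ND), let $p\ge2$, and assume $\int_{|y|>1}|y|^{np}\nu(dy)<\infty$. For every $\delta>0$ and all large $\Lambda$ there is a scheme of cost at most $\Lambda$ with output $(\hat X(i/N))_{0\le i\le N}$, where $N\ge\Lambda^{1-\delta}$. It can be coupled with $X$ so that*
$$\Big\|\max_{i\le N}|\hat X(i/N)-X_{i/N}|\Big\|_{L^p}\le C\Lambda^{-n/\beta+\delta}.$$

In the setting of [1], the order therefore rises from $n/2-1$ to at least $n/2-\delta$, and the test function need only be Lipschitz. It may depend on the whole discrete path. If $Z$ has all moments, Hölder's inequality extends the bound to test functions whose gradient grows polynomially. For smooth coefficients every order is attained. To my knowledge this is new even for degenerate equations with $\nu=0$.

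**Theorem 2.** *Let $\nu$ be any Lévy measure with $\int_{|y|>1}|y|^p\nu(dy)<\infty$ for all $p$. For every $\delta>0$ and all large $\Lambda$ there is a scheme of cost at most $\Lambda$ such that, for all $f\in C_b^n$,*
$$|\mathbb Ef(\hat X(1))-\mathbb Ef(X_1)|\le C\max_{1\le j\le n}\|\nabla^jf\|_\infty\;\Lambda^{-n/\beta+\delta}.$$

Both theorems concern fully discrete schemes. If the continuous part can be solved exactly, only the first term of (1) remains. That term can also be improved, by matching more moments than the data have derivatives.

**Proposition 3.** *In the setting of (1), suppose that $Z$ has all moments and $f\in C_b^n$. Let $\bar X$ be driven by the optimal approximation of [1] that has jump intensity $\Lambda$ and matches the moments of order less than $M$. For every $\delta>0$ and every sufficiently large even $M$,*
$$|\mathbb Ef(\bar X_1)-\mathbb Ef(X_1)|\le C\Lambda^{-n/\alpha+\delta}.$$

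Finally, Theorem 2 cannot be obtained by the method of [1, 2], even for the equation $X=Z$.

**Theorem 4.** *For each $\alpha\in(0,2]$ there is a scalar Lévy process $Z$ with index $\alpha$ and bounded jumps such that, for every $n$ and every $\delta>0$,*
$$\limsup_{\Lambda\to\infty}\ \Lambda^{4/\alpha-1+\delta}\ \inf_{\bar Z}\ \sup_{\|f\|_{C^n}\le1}|\mathbb Ef(Z_1)-\mathbb Ef(\bar Z_1)|=\infty.$$
*The infimum is over all Lévy processes with jump intensity at most $\Lambda$, with any drift and any Gaussian part.*

I do not claim that the exponent $n/\beta$ is optimal or that (ND) is necessary. The results are asymptotic, and the constants may be large.

**Method.** We sample the iterated integrals of the noise over a step of length $1/N$, with error $N^{-Q}$ for any fixed $Q$, at cost about $N^\delta$. We then use them in a strong Taylor scheme. The iterated integrals have a smooth law even when $X$ does not, which is why no ellipticity is needed. The construction borrows jump-adapted grids [1, 2], cubature [7, 11], Kusuoka's refinement of the grid towards the final time [7], and Davie's use of couplings [8].

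## 2. Iterated integrals

Fix $a\in(0,2]$ with $\int_{|y|\le1}|y|^a\nu(dy)<\infty$. It can be chosen arbitrarily close to $\alpha$. If $\nu=0$, take $a=1$. Define $\beta_a$ like $\beta$, with $a$ in place of $\alpha$. For $0<t\le1$, let $r(t)$ be the largest power of $2$ not exceeding $t^{1/a}$.

For $r\le1$, let $Z^r$ be $Z$ with its jumps of size greater than $r$ deleted. By moving a constant drift from $Z$ into $b$, we may assume that $\gamma_r=\mathbb EZ^r_1$ equals $\int_{|y|\le r}y\,\nu(dy)$ if $a\le1$, and $-\int_{r<|y|\le1}y\,\nu(dy)$ if $a>1$. Then
$$|\gamma_r|\le Cr^{1-a},\qquad \nu(|y|>r)\le Cr^{-a},\qquad \int_{|y|\le r}|y|^p\nu(dy)\le Cr^{p-a}\quad(p\ge2).\tag{2}$$

Take letters $e_0,\dots,e_k$ of weight $1$, and letters $z_{\mathbf m}$ of weight $|\mathbf m|$ for the multi-indices $\mathbf m\in\mathbb N^q$ with $1\le|\mathbf m|\le n$. Let $\mathbb A$ be the free unital associative algebra on these letters, modulo words of weight greater than $n$. Give it the Euclidean norm in which the words are orthonormal.

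Let $\mathbb A_+$ be the span of the nonempty words. Products of $n+1$ elements of $\mathbb A_+$ vanish. Thus $1+\mathbb A_+$ is a group, and inversion, $\exp$ and $\log$ are polynomial maps.

Define
$$Y^r_t=te_0+\sum_{i=1}^kB^i_te_i+\sum_{|\mathbf m|=1}(Z^r_t)^{\mathbf m}z_{\mathbf m}+\sum_{|\mathbf m|\ge2}\sum_{s\le t}(\Delta Z^r_s)^{\mathbf m}z_{\mathbf m}.$$
The *signature* $S^r$ solves $dS^r=S^r_-\,dY^r$ with $S^r_0=1$. Its coordinates are the iterated Itô integrals of time, $B$, $Z^r$ and the power-jump processes (compare [12]). Write $\mu(t,r)$ for the law of $S^r_t$.

A jump $y$ multiplies $S^r$ on the right by $\mathsf j(y)=1+\sum_{\mathbf m}y^{\mathbf m}z_{\mathbf m}$. This gives the following *interlacing property*. Condition on the jumps with size in $(r',r]$, and cut $[0,t]$ at these jumps and at any fixed times. Then $S_t^r$ is the time-ordered product of the factors $\mathsf j(y)$ and of independent factors with laws $\mu(\theta,r')$, where $\theta$ runs over the lengths of the pieces.

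Let $D_t$ be the automorphism of $\mathbb A$ given by
$$e_0\mapsto t^{-1}e_0,\qquad e_i\mapsto t^{-1/2}e_i\quad(i\ge1),\qquad z_{\mathbf m}\mapsto t^{-|\mathbf m|/a}z_{\mathbf m}.$$
By (2), the Lévy processes $s\mapsto D_tY^{r(t)}_{ts}$ have uniformly bounded jumps, means and variances. Also, $D_t^{-1}$ has norm at most $t^{1/2}$ on $\mathbb A_+$. Kunita's inequality [13, Theorem 4.4.23] therefore gives, for every $p$,
$$\Big\|\sup_{s\le t}|D_tS^{r(t)}_s|\Big\|_p\le C_p,\qquad \Big\|\sup_{s\le t}|S^{r(t)}_s-1|\Big\|_p\le C_pt^{1/2}.\tag{3}$$
If $r(\theta)\le r\le1$, then $Y^r_1$ has bounded variance and mean $O(\theta^{-1/2})$. Hence
$$\|S^r_\theta-1\|_2\le C\theta^{1/2}\qquad(r(\theta)\le r\le1).\tag{4}$$

## 3. The sampler

The parameters are integers $N,K,J$ and an even integer $M\ge2n$. Say that two laws on $1+\mathbb A_+$ *match* if they have the same moments up to degree $M$. Matching is preserved by mixtures. It is also preserved by products of independent factors, because multiplication is bilinear.

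**Set-up.** Tchakaloff's theorem [14] states that a law with finite moments up to degree $M$ is matched by a finitely supported law. The number of atoms is at most the dimension of the space of polynomials of degree at most $M$.

Store such a *table* for $\mu(2^{-i},r)$, for every $0\le i\le J$ and every power of two $r\in[r(2^{-J}/K),1]$. Store also the masses $\nu(|y|>r)$. The required moments are explicit. By Itô's formula, $\mathbb E(S^r_t)^{\otimes M}=\exp(tA_r)$, where $A_r$ is nilpotent and is affine in $\gamma_r$ and the truncated moments of $\nu$.

**Table$(\theta,r)$.** Write $\theta$ as a sum of distinct powers $2^{-i}$, $i\le J$, plus a remainder $\theta'<2^{-J}$. Return the product of independent draws from the corresponding tables.

**Cub$(t)$.** Put $\tau=t/K$. On $[0,t/2]$, draw the jumps with size in $(r(\tau),r(t)]$. Cut at these jumps and at the multiples of $\tau$. Return the time-ordered product of the factors $\mathsf j(y)$ and of Table$(\theta,r(\tau))$ for each piece of length $\theta$.

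**Sim$(t,r)$**, for $r(t)\le r\le1$.

1. If $t\le2^{-J}$, return $1$.
2. Draw the jumps on $[0,t]$ with size in $(r(t),r]$.
3. If there are none, return Cub$(t)\cdot$Sim$(t/2,r(t))$.
4. Otherwise cut at these jumps and at $t/2$. Return the time-ordered product of the factors $\mathsf j(y)$ and of Sim$(\theta,r(t))$ for each piece of length $\theta$.

All calls use fresh randomness. Jumps in an annulus are obtained by drawing all jumps above its inner radius and discarding those that are too large.

For $\theta\le1/N$, let $\hat S_\theta$ be the output of Sim$(\theta,r(1/N))$, replaced by $1$ if its distance from $1$ exceeds $1$.

**Proposition 5.** *Fix $\delta\in(0,1/2)$, $Q\ge1$ and $p\ge2$. Put*
$$Q'=2pQ,\qquad K=\lceil N^\delta\rceil,\qquad J=\lceil2(n+1)(Q'+1)\log_2N\rceil.$$
*For every sufficiently large fixed even $M$, the following hold for large $N$, uniformly in $\theta\le1/N$.*

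*(a) The cost of $\hat S_\theta$ is $O(N^\delta\log^2N)$.*

*(b) There is a variable $\tilde S_\theta$ whose law matches $\mu(\theta,r(1/N))$, with $\|\hat S_\theta-\tilde S_\theta\|_p\le CN^{-Q}$.*

*(c) Under (ND), with $a$ close enough to $\alpha$ if $\nu\ne0$, there is a coupling with $\|\hat S_\theta-S^{r(1/N)}_\theta\|_p\le CN^{-Q}$.*

**Proof of (a).** Consider a call of Sim with $2^{-l-1}<t\le2^{-l}$. The expected number of jumps drawn in step 2 is at most $m_l=2^{-l}\nu(|y|>r(2^{-l-1}))$. We have $\sum_lm_l<\infty$, because $\int(|y|^a\wedge1)\,\nu(dy)<\infty$.

A call that finds $m$ jumps makes at most $1+2m$ recursive calls, each of length at most $t/2$. Let $c_l$ be the supremum of the expected total number of calls over starting lengths $t\le2^{-l}$. Then $c_J=1$ and $c_l\le1+(1+2m_l)c_{l+1}$, so $c_l\le CJ$. By (2), each call of Cub costs $O(KJ)$. The total is $O(KJ^2)$.

**Proof of (b).** Define *ideal* procedures Table\*, Cub\* and Sim\* by restoring the omitted pieces. Thus Table\* appends an exact factor with law $\mu(\theta',r)$, and step 1 of Sim\* returns an exact factor with law $\mu(t,r)$. Call these factors *short*. By interlacing and induction, the law of Sim\*$(t,r)$ matches $\mu(t,r)$. Let $\tilde S_\theta$ be the ideal output, using the same draws as the real output.

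Write $\tilde S_\theta=\prod_ig_i$, where the $g_i$ are table draws, jump factors and short factors. Their expected number is $O(N)$. Given all the jumps drawn, (4) and matching show that $\mathbb E|g_i-1|\le C$ for each factor, and $\mathbb E|g_i-1|\le C2^{-J/2}$ for each short factor.

Take $M\ge2Q'$. By Markov's inequality and (3), outside an event of probability $O(N^{-Q'})$,
$$\sum_i|g_i-1|\le N^{Q'+1},\qquad \sum_{i\text{ short}}|g_i-1|\le N^{Q'+1}2^{-J/2},\qquad|\tilde S_\theta-1|\le\tfrac12.$$
Expand the product in the elements $g_i-1$. Only terms with at most $n$ of them survive. Deleting the short factors therefore changes the product by at most $CN^{n(Q'+1)}2^{-J/2}\le CN^{-Q'}$, and the final replacement by $1$ does not occur.

Both $\hat S_\theta$ and $\tilde S_\theta$ are bounded in $L^{2p}$. The exceptional event thus contributes at most $CN^{-Q'/(2p)}=CN^{-Q}$ in $L^p$. ∎

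Part (c) rests on the fact that, in step 3, the second half of the interval smooths the cubature error made in the first half.

## 4. Smoothing and the proof of Proposition 5(c)

Assume (ND). Choose $\alpha'<\alpha$ and put $\epsilon=1-\alpha'/a$. We take $a$ and $\alpha'$ so close to $\alpha$ that $\epsilon\le1/(4n)$. If $\nu=0$, put $\Gamma=\{0\}$ and $\epsilon=0$; the jump estimates below are then not needed.

In this section, the *exponents* written $C_0,C_1,C(j)$ or $O(1)$ do not depend on $a,\alpha',M$ or $t$. Multiplicative constants may depend on $a,\alpha'$ and $M$, but not on $t$.

For small $t$ put
$$\kappa=t^\epsilon,\qquad \Sigma_s=D_tS^{r(t)}_{ts}\quad(0\le s\le1).$$
This is the signature of time, a Brownian motion (again called $B$), and a jump process with Lévy measure $\nu_t$. The measure $\nu_t$ is $t$ times the image of $\nu|_{\{|y|\le r(t)\}}$ under $y\mapsto t^{-1/a}y$. By (ND),
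$$\nu_t\{|y|\le\varrho,\ |P(y)|\ge c\|P\|_\varrho\}\ge\kappa\varrho^{-\alpha'}\qquad(0<\varrho\le1/2).\tag{5}$$

### The Lie algebra

Put $U=e_0-\frac12\sum_{i\ge1}e_i^2$ and $w(y)=\log\mathsf j(y)$. The map $w$ is polynomial of degree at most $n$, with $w(0)=0$. Let $\mathfrak n$ be the span of $e_1,\dots,e_k$ and $w(\Gamma)$. Since $\Gamma$ is a cone, $\mathfrak n$ contains every homogeneous part of $w(y)$ for $y\in\Gamma$, in particular the linear part $w_1(y)$.

Let $\mathfrak g$ be the Lie algebra generated by $U$ and $\mathfrak n$, and let $\mathfrak h$ be its ideal generated by $\mathfrak n$. Then $\mathfrak g=\mathbb RU\oplus\mathfrak h$ and $[\mathfrak g,\mathfrak g]\subset\mathfrak h$. The dilations $D_\theta$ preserve all these spaces. Moreover,
$$\Sigma_s\in\exp(sU+\mathfrak h).\tag{6}$$
To see this, suppose first that the activity is finite. Between jumps, $d\Sigma=\Sigma\circ((U+w_1(\gamma))\,ds+\sum_ie_i\,dB^i)$ in Stratonovich form, with $\gamma\in\operatorname{span}\Gamma$. Each jump multiplies $\Sigma$ by $e^{w(y)}$ with $y\in\Gamma$. This gives (6). The general case follows by removing the compensated jumps below a level that tends to zero.

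Let $\mathcal U\subset\operatorname{End}(\mathfrak h)$ be the unital algebra generated by $\operatorname{ad}\mathfrak g$, with the operator norm. For $g\in\exp\mathfrak g$ it contains $\operatorname{Ad}g:v\mapsto gvg^{-1}$. For a path $G$ in $\exp\mathfrak g$ define
$$\mathcal I(G)=\inf_{\lambda\in\mathcal U^*,\,|\lambda|=1}\int_0^{1/2}\lambda(\operatorname{Ad}G_s)^2\,ds.$$
We assume $\mathfrak h\ne0$. Otherwise the signature is deterministic and (c) follows from (b).

**Lemma 6.** *There is an exponent $C_0$ such that $\mathbb P(\mathcal I(\Sigma)<R^{-C_0})\le C_pR^{-p}$ for all $p$ and all $R\ge1/\kappa$.*

**Proof.** *Step 1: a lower bound in mean.* Let $\mathcal W$ be the span of $\operatorname{ad}e_i$ for $i\ge1$ and of $\operatorname{Ad}\mathsf j(y)-1$ for $y\in\Gamma$. It contains $\operatorname{ad}w_1(y)$ for $y\in\Gamma$. By Itô's formula, $H=\operatorname{Ad}\Sigma$ solves
$$dH=H_-(\mathsf A\,ds+d\mathsf W),\qquad \mathsf A=\operatorname{ad}U+\tfrac12\sum_{i\ge1}(\operatorname{ad}e_i)^2+W_0.$$
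Here $W_0\in\mathcal W$ is bounded uniformly in $t$, by (2). The process $\mathsf W$ is the $\mathcal W$-valued Lévy martingale with Brownian part $\sum_iB^i\operatorname{ad}e_i$ and jumps $\operatorname{Ad}\mathsf j(y)-1$.

Fix a basis $(W_l)_{l\ge1}$ of $\mathcal W$. For $\ell\in\mathcal W^*$, apply (5) with $\varrho=1/2$ to $P(y)=\ell(\operatorname{Ad}\mathsf j(y)-1)$. Equivalence of norms on $\mathcal W^*$ gives
$$\mathbb E\,\ell(\mathsf W_1)^2\ge c\kappa\sum_l\ell(W_l)^2.$$

Now iterate the identity $H_s=e^{s\mathsf A}+\int_0^sH_{u-}\,d\mathsf W_u\,e^{(s-u)\mathsf A}$. The operators $\mathsf A$ and $W_l$ raise weight, so the expansion stops within $n$ steps. Its terms are orthogonal in $L^2$. Hence
$$\mathbb E\int_0^1\lambda(H_s)^2ds\ge c\kappa^n\sum_{i=0}^n\sum_{l_1,\dots,l_i}\int_{\substack{u_0,\dots,u_i\ge0\\u_0+\dots+u_i\le1}}\lambda\big(e^{u_0\mathsf A}W_{l_1}e^{u_1\mathsf A}\cdots W_{l_i}e^{u_i\mathsf A}\big)^2du.$$
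Each integrand is the square of a polynomial of bounded degree. Up to factorials, the coefficients of these polynomials are the values of $\lambda$ on all words in $\mathsf A$ and the $W_l$.

The algebra $\mathcal U$ is generated by $\operatorname{ad}U$ and $\mathcal W$, because $\operatorname{ad}w(y)=\log\operatorname{Ad}\mathsf j(y)$. By the formula for $\mathsf A$, a fixed basis of $\mathcal U$ can be expressed in those words with bounded coefficients. The right side is therefore at least $c\kappa^n|\lambda|^2$. By (3) and the Paley–Zygmund inequality,
$$\mathbb P\Big(\int_0^1\lambda(H_s)^2ds\ge c\kappa^n|\lambda|^2\Big)\ge c\kappa^{2n}.\tag{7}$$

*Step 2: repetition on short intervals.* We may assume $R$ is large. Fix $|\lambda|=1$, and divide $[0,1/2]$ into $m=\lceil R^{4n+2}\rceil$ intervals of length $\theta=1/(2m)$. Consider the interval starting at $s_0$, and condition on the past.

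By (2), with probability at least $c$ the original noise has no jump larger than $r(t\theta)$ in this interval. Given that event, $s\mapsto D_\theta(\Sigma_{s_0}^{-1}\Sigma_{s_0+\theta s})$ is a copy of $\Sigma$ with $t\theta$ in place of $t$. Apply (7) to this copy and to
$$\lambda'(u)=\lambda(H_{s_0}D_\theta^{-1}uD_\theta),\qquad |\lambda'|\ge\theta^{O(1)}\|H_{s_0}^{-1}\|^{-1}.$$
With conditional probability at least $c(\kappa\theta^\epsilon)^{2n}\ge cR^{-2n}m^{-1/2}$, the interval contributes at least $R^{-O(1)}\|H_{s_0}^{-1}\|^{-2}$ to $\int\lambda(H_s)^2ds$. All $m$ trials fail with probability at most $e^{-cR}$.

By (3), $\sup_s\|H_s^{\pm1}\|\le R$ outside an event of probability $C_pR^{-p}$. When this bound holds, the quadratic form $\int_0^{1/2}\lambda(H_s)^2ds$ is $R^2$-Lipschitz on the unit sphere. A union bound over a net of mesh $R^{-O(1)}$, which has polynomially many points, proves the lemma. ∎

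Write $\log\Sigma_{1/2}=U/2+\Xi$, with $\Xi\in\mathfrak h$. The next lemma is in the spirit of Picard's work on singular Lévy measures [15]. We need bounds that are uniform over scales, so we prove it directly.

**Lemma 7.** *The variable $\Xi$ has a smooth density $\varphi$ on $\mathfrak h$, and for all $j,p$,*
$$|\nabla^j\varphi(x)|\le C_{j,p}\,\kappa^{-C(j)}(1+|x|)^{-p}.$$

**Proof.** It suffices to show that, for every $p$,
$$|\mathbb Ee^{i\xi(\Xi)}|\le C_p\kappa^{-C(p)}|\xi|^{-p}\qquad(\xi\in\mathfrak h^*).\tag{8}$$
Indeed, Fourier inversion then gives $\|\varphi\|_{C^{j+1}}\le C\kappa^{-C(j)}$. On the unit ball $\mathcal B$ centred at $x$, interpolation gives
$$\|\nabla^j\varphi\|_{L^\infty(\mathcal B)}\le C\|\varphi\|_{L^1(\mathcal B)}^\vartheta\|\varphi\|_{C^{j+1}}^{1-\vartheta},\qquad \vartheta=(j+1+\dim\mathfrak h)^{-1}.$$
By (3), the $L^1$ norm decays faster than any power of $|x|$.

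To prove (8), extend $\xi$ to $\mathfrak g$ by $\xi(U)=0$. For $v\in\mathfrak h$ put
$$|v|_\xi=\max\{|\xi(uv)|:u\in\mathcal U,\ \|u\|\le1\},\qquad \omega(\varrho)=\max_{y\in\Gamma,\,|y|\le\varrho}|w(y)|_\xi.$$
Since $\mathcal U\mathfrak n$ spans $\mathfrak h$, either $|e_l|_\xi\ge c|\xi|$ for some $l\ge1$, or $\omega(1/2)\ge c|\xi|$.

For $g\in\exp\mathfrak g$, the derivative of $s\mapsto\log(e^{sv}g)$ at zero is $T_gv$. Here $T_g$ is the power series $z/(e^z-1)$ evaluated at $\operatorname{ad}\log g$. Both $T_g$ and $T_g^{-1}$ belong to $\mathcal U$ and are polynomial in $g$.

For a path $G$, put $T=T_{G_{1/2}}$ and $\ell^G_s(v)=\xi(T\operatorname{Ad}(G_s)v)$. The functional $u\mapsto\xi(Tuv)$ has norm at least $|v|_\xi/\|T^{-1}\|$. Thus
$$|\ell^G_s(v)|\le\|T\|\,\|\operatorname{Ad}G_s\|\,|v|_\xi,\qquad\int_0^{1/2}\ell^G_s(v)^2ds\ge\mathcal I(G)\|T^{-1}\|^{-2}|v|_\xi^2.\tag{9}$$

*Case 1: $|e_l|_\xi\ge c|\xi|$.* Condition on $Z$ and use the Malliavin derivative $\mathscr D$ with respect to $B$. The variable $F=\xi(\Xi)/|\xi|$ lies in a sum of Wiener chaoses of bounded order. By (3), all its Malliavin–Sobolev norms have uniformly bounded moments.

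We have $\mathscr D^l_s\Sigma_{1/2}=\Sigma_se_l\Sigma_s^{-1}\Sigma_{1/2}$, so $\mathscr D^l_sF=\ell_s^\Sigma(e_l)/|\xi|$. By (9) and Lemma 6, every $L^p$ norm of $\|\mathscr DF\|^{-2}$ is at most $C_p\kappa^{-C_0}$.

Integration by parts [16, Proposition 2.1.4] gives $\mathbb E\phi^{(p)}(F)=\mathbb E[\phi(F)\mathsf H_p]$. The norm $\|\mathsf H_p\|_1$ is bounded by a polynomial, of degree depending only on $p$, in finitely many of the norms just estimated. Taking $\phi(x)=e^{i|\xi|x}$ proves (8).

*Case 2: $\omega(1/2)\ge c|\xi|$.* Put $R=|\xi|^\eta$, where the small exponent $\eta>0$ is chosen below, independently of $a,\alpha'$ and $p$. We show that $|\mathbb Ee^{i\xi(\Xi)}|\le C_pR^{-p}$ when $R$ is large and $R\ge1/\kappa$. Together with the trivial bound for the other $\xi$, this gives (8).

Call a path $G$ *good* if $\sup_{s\le1/2}|G_s|\le2R$ and $\mathcal I(G)\ge R^{-C_0}/2$. By (9), there is an exponent $C_1$ such that every good path satisfies
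$$|\ell_s^G(v)|\le R^{C_1}|v|_\xi,\qquad\int_0^{1/2}\ell^G_s(v)^2ds\ge R^{-C_1}|v|_\xi^2.\tag{10}$$

The function $\omega$ is continuous and vanishes at $0$. Restricting polynomials to rays shows that $\omega(\varrho)\ge c\varrho^n\omega(1/2)$ for $\varrho\le1/2$. Choose $\varrho$ with $\omega(\varrho)=R^{-C_1}$. Then $\varrho\le C|\xi|^{-1/n}$, so a small $\eta$ makes $\varrho$ smaller than any prescribed negative power of $R$.

Apply (5) to $P(y)=\xi(uw(y))$, where $u$ attains the maximum in $\omega(\varrho)$. The set
$$E=\{y\in\Gamma:|y|\le\varrho,\ |w(y)|_\xi\ge cR^{-C_1}\}$$
then has $\nu_t(E)\ge R^{-1}\varrho^{-\alpha/2}$. For small $\eta$ this exceeds $m:=R^{3C_1+1}$. Choose a measure $\nu'\le\nu_t|_E$ of mass $m$.

By thinning, the jumps of $\Sigma$ on $[0,1/2]$ contain a Poisson process $(s_l,y_l)_{l\le m'}$ of intensity $ds\,\nu'(dy)$. Let $G$ be the signature with these jumps deleted and all compensators unchanged. It is independent of the deleted jumps. With products taken in time order,
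$$\Sigma_s=\Big(\prod_{s_l\le s}e^{v_l}\Big)G_s,\quad v_l=\operatorname{Ad}(G_{s_l})w(y_l),\qquad G_s=\Big(\prod_{s_l\le s}e^{-\operatorname{Ad}(\Sigma_{s_l})w(y_l)}\Big)\Sigma_s.$$
If $m'\le m$ and $\sup|\Sigma|\le R$, the last formula gives $\sup|G-\Sigma|\le R^{O(1)}\varrho$. Lemma 6, (3) and the Poisson tail bound now show that, for small $\eta$, the path $G$ is good outside an event of probability $C_pR^{-p}$.

Condition on a good $G$. The Baker–Campbell–Hausdorff formula gives
$$\xi(\Xi)=\xi(\log G_{1/2})+\mathcal L+\mathcal R,\qquad\mathcal L=\sum_l\ell^G_{s_l}(w(y_l)),\qquad\mathcal R=\sum_{1\le|I|\le n}\mathcal R_I.$$
Here $I$ runs over sets of deleted jumps. The term $\mathcal R_I$ collects the brackets that involve exactly the $v_l$ with $l\in I$, possibly together with $\log G_{1/2}$, and that contain at least two $v$-factors. Setting the other $v_l$ to zero shows that $\mathcal R_I$ depends only on $G$ and the jumps in $I$.

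Each such bracket has the form $u\,w(y_l)$ with $u\in\mathcal U$. Because of the second $v$-factor, $\|u\|\le R^{O(1)}\varrho$. Since $|w(y_l)|_\xi\le1$, we get $|\mathcal R_I|\le R^{O(1)}\varrho$. For small $\eta$ it follows that
$$|\mathcal R_I|\le1,\qquad\|\mathcal R\|_p\le C_pm^nR^{O(1)}\varrho\le C_p/R.$$
We may therefore replace $e^{i\mathcal R}$ by $\sum_{j<p}(i\mathcal R)^j/j!$, with error at most $C_pR^{-p}$ in mean.

For $j<p$, the power $\mathcal R^j$ is a sum, over tuples of at most $np$ distinct jumps, of kernels bounded by $C_p$. The multivariate Mecke formula [17, Theorem 4.4] and the formula for $\mathbb Ee^{i\mathcal L}$ give
$$\big|\mathbb E[e^{i\mathcal L}\mathcal R^j\mid G]\big|\le C_pm^{np}\exp\Big(-\int_0^{1/2}\!\!\int\big(1-\cos\ell_s^G(w(y))\big)\,\nu'(dy)\,ds\Big).$$
By (10), the arguments of the cosine have modulus at most $1$, and the double integral is at least $cmR^{-3C_1}=cR$. This proves (8). ∎

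**Lemma 8.** *For every even $j\ge2$, every sufficiently large $M$, and all small $t$,*
$$\big\|\operatorname{Law}(\mathrm{Cub}^*(t))*\mu(t/2,r(t))-\mu(t,r(t))\big\|_{TV}\le C\kappa^{-C(j)}K^{1-j/2}.$$

**Proof.** Put $W=D_t\mathrm{Cub}^*(t)$. Its law matches that of $\Sigma_{1/2}$. The squared distance from $\log W$ to $U/2+\mathfrak h$ is a polynomial in $W$ of degree at most $2n$. By (6) its expectation is zero, so $W\in\exp(U/2+\mathfrak h)$ almost surely.

Let $\pi(g)=\exp(U/2+\operatorname{pr}_{\mathfrak h}(\log g-U/2))$. This is a polynomial retraction of $1+\mathbb A_+$ onto that set. For measurable $|\Phi|\le1$ put
$$F(g)=\mathbb E\Phi(\pi(g)\Sigma_{1/2})=\int_{\mathfrak h}\Phi(e^{U+x})\,\varphi\big(\log(\pi(g)^{-1}e^{U+x})-U/2\big)\,dx.$$
The change of variables used here has Jacobian $1$, because its differential is the identity plus a weight-raising map. Both it and its inverse are polynomial in $(g,x)$. By Lemma 7, $F$ is smooth and
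$$|\nabla^jF(g)|\le C\kappa^{-C(j)}|g|^{p'}$$
for some even $p'=p'(j)$. Take $M\ge j+p'$. We must bound $\mathbb EF(W)-\mathbb EF(\Sigma_{1/2})$.

Condition on the jumps drawn by Cub\*, and replace the exact factors by Table\* factors one at a time, from left to right. After applying $D_t$, each such factor $g$ satisfies $\|g-1\|_M\le CK^{-1/2}$, by (3) and matching.

Let $G$ and $G'$ be the products to the left and to the right of $g$. Expand $F(GgG')$ about $g=1$ to order $j-1$. The polynomial terms have the same expectation before and after the replacement. The remainders contribute at most
$$C\kappa^{-C(j)}K^{-j/2}\,\mathbb E|G|^{j+p'}\,\mathbb E|G'|^{j+p'},$$
where the expectations are conditional. By matching, $G$ may be replaced here by the corresponding exact product.

The two exact products are conditionally independent, and each is bounded by $C\sup_s|\Sigma_s|^{n+1}$. The number of pieces has $L^2$ norm $O(K)$, by (2). Summing, removing the conditioning, and using (3) with the Cauchy–Schwarz inequality proves the lemma. ∎

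**Proof of Proposition 5(c).** By interlacing, the only error in Sim\* comes from step 3. By induction on the recursion, its total variation error is at most the expected number of calls times the largest bound in Lemma 8. Step 3 is used only for $2^{-J}<t\le1/N$. Hence
$$\|\operatorname{Law}(\tilde S_\theta)-\mu(\theta,r(1/N))\|_{TV}\le CJ\,2^{J\epsilon C(j)}K^{1-j/2}.$$
First choose $j$ with $\delta(j/2-1)\ge Q'+2$. Next choose $a$ and $\alpha'$ so that $2^{J\epsilon C(j)}\le CN$. This is possible because $J=O(\log N)$, and neither $J$ nor $C(j)$ depends on $a$ or $\alpha'$. Finally choose $M$.

The distance is then $O(N^{-Q'})$. A maximal coupling, the $L^{2p}$ bounds and part (b) give (c). ∎

## 5. Proof of Theorem 1

Write $V=(b,\sigma,h)$ and $L_t=(t,B_t,Z_t)$, so that $dX=V(X_-)\,dL$. Put
$$r=r(1/N),\qquad\rho=N^{-1/\beta_a},\qquad L^r_t=(t,B_t,Z^r_t).$$

### The Taylor step

For $x\in\mathbb R^d$, set $V^{(0)}=V(x)$ and define recursively
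$$X^{(j)}_s=\int_0^sV^{(j-1)}_{u-}\,dL^r_u\quad(1\le j\le n),$$
$$V^{(j)}=\sum_{l=1}^j\frac1{l!}\sum_{\substack{j_1+\dots+j_l=j\\ j_1,\dots,j_l\ge1}}\nabla^lV(x)[X^{(j_1)},\dots,X^{(j_l)}]\quad(1\le j<n).$$

By Itô's product rule, a product of signature coordinates of total weight $j\le n$ is a fixed linear combination of coordinates of weight at most $j$. Indeed, the only nonzero quadratic covariations of $Y^r$ pair $e_i$ with itself ($i\ge1$), giving $e_0$, and $z_{\mathbf m}$ with $z_{\mathbf m'}$, giving $z_{\mathbf m+\mathbf m'}$. Thus $X_s^{(j)}$ and $V^{(j)}_s$ are linear functions of $S^r_s$. Their coefficients are explicit polynomials in $V(x),\dots,\nabla^{n-1}V(x)$, of degree at most $n$ in $V(x)$.

Put $A(x)=(1+|V(x)|)\rho$. If $A(x)\le1$, use these linear functions to define
$$\mathsf X(x,S)=x+\sum_{j=1}^nX^{(j)},\qquad\mathsf V(x,S)=\sum_{j=0}^{n-1}V^{(j)}.$$
If $A(x)>1$, keep only $X^{(1)}$ and $V^{(0)}$, which gives an Euler step. In both cases $d\mathsf X=\mathsf V_-\,dL^r$ along $S=S^r$. A step that ends with a large jump $y$ is
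$$\Psi(x,S,y)=\mathsf X(x,S)+\mathsf V(x,S)(0,0,y).$$
The bound on the degree of the coefficients gives
$$|\Psi(x,S,y)-\Psi(x,S',y)|\le CN^n(1+|V(x)|)(1+|y|)\,|S-S'|.\tag{11}$$

For $S=S^r_s$ with $s\le1/N$, and every $p'\ge2$, we claim that
$$\|\mathsf X-x\|_{p'}+\|\mathsf V-V(x)\|_{p'}\le CA(x),\qquad\|\mathsf V-V(\mathsf X)\|_{p'}\le CA(x)^n.\tag{12}$$
Kunita's inequality and (2) give $\|\int_0^sH\,dL^r\|_{p'}\le C\rho\sup_u\|H_u\|_{p'}$. By induction, $X^{(j)}$ and $V^{(j)}$ are $O(A^j)$ in every $L^{p'}$, for $j\ge1$.

If $A\le1$, expand $V(\mathsf X)$ about $x$ to order $n-1$. The terms of total index less than $n$ sum to $\mathsf V$. The other terms and the remainder are $O(A^n)$. If $A>1$, the Lipschitz bound $CA\le CA^n$ suffices. This proves (12).

### The scheme

Let $0=T_0<T_1<\cdots$ list the points $i/N$ and the times in $[0,1]$ of the jumps of $Z$ larger than $r$. Let $y_j$ be the large jump at $T_j$, with $y_j=0$ at grid points. After reaching time $1$, continue with $T_j=1$ and $y_j=0$.

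By (2), there is a deterministic $j_*=O(N)$ such that $T_*=T_{j_*}$ satisfies $\mathbb P(T_*<1)\le e^{-N}$. Define
$$\hat X_0=x_0,\qquad\hat X_{j+1}=\Psi(\hat X_j,\hat S^j,y_{j+1})\quad(j<j_*),$$
where $\hat S^j$ is a fresh sample of $\hat S_{T_{j+1}-T_j}$. The output is $\hat X(t)=\hat X_j$, for the largest $j\le j_*$ with $T_j\le t$. By Proposition 5(a), the cost is $O(N^{1+\delta}\log^2N)$.

### The error

Apply Proposition 5(c) with $np$ in place of $p$ and with $Q=2n+1$. Write $S_{s,t}=(S^r_s)^{-1}S^r_t$. Optimal couplings can be chosen measurably in $\theta$. We can therefore realize $\hat S^j$ as a function of $T_{j+1}-T_j$, of $S_{T_j,T_{j+1}}$ and of an independent uniform variable. Include these uniform variables in the initial $\sigma$-field. Put
$$\Delta_j=\Psi(\hat X_j,\hat S^j,y_{j+1})-\Psi(\hat X_j,S_{T_j,T_{j+1}},y_{j+1}).$$

On $[T_j,T_{j+1})$ set $\check X_t=\mathsf X(\hat X_j,S_{T_j,t})$ and $\check V_t=\mathsf V(\hat X_j,S_{T_j,t})$. Set also $\check X_{T_*}=\hat X_{j_*}$. These processes are adapted, and for $t\le T_*$,
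$$\check X_t=x_0+\int_0^t\check V_{s-}\,dL_s+\sum_{j<j_*:\,T_{j+1}\le t}\Delta_j.\tag{13}$$

Let $\Theta(t)=\|\sup_{s\le t\wedge T_*}(1+|\check X_s|)\|_{np}$. It is finite, by induction over the steps. Given the large jumps and $\hat X_j$, the variable $S_{T_j,s}$ has law $\mu(s-T_j,r)$. Hence (12) and Proposition 5 apply conditionally. Also $\mathbb E[|y_{j+1}|^{np}\mid\mathcal F_{T_j}]\le N^{-1}\int|y|^{np}\nu(dy)$. With (11), this gives
$$\Big\|\sum_{j<j_*}|\Delta_j|\Big\|_{np}\le CN^{1+n-Q}\Theta(1)=CN^{-n}\Theta(1).\tag{14}$$

Kunita's inequality applied to (13), together with the first bound in (12), now yields
$$\Theta(t)^{np}\le C+C\int_0^t\Theta(s)^{np}ds+C(N^{-n}\Theta(1))^{np}.$$
By Gronwall's lemma, $\Theta(1)\le C+CN^{-n}\Theta(1)$. Thus $\Theta(1)\le C$ for large $N$.

The second bound in (12) then gives $\|(\check V_s-V(\check X_s))1_{\{s<T_*\}}\|_p\le C\rho^n$. Subtract the equation for $X$ from (13). Since $V$ is Lipschitz, Kunita's inequality, (14) and Gronwall's lemma give
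$$\Big\|\sup_{t\le T_*}|\check X_t-X_t|\Big\|_p\le C\rho^n=CN^{-n/\beta_a}.$$
The event $\{T_*<1\}$ contributes an exponentially small amount, because $X$ and the output are bounded in $L^{np}$ and $n\ge2$.

Take $N=\lfloor\Lambda^{1/(1+2\delta)}\rfloor$. Since $\delta$ and $\beta_a-\beta$ can be made arbitrarily small, Theorem 1 follows. ∎

## 6. Proofs of Theorem 2 and Proposition 3

Normalize $f$ so that its derivatives of orders $1,\dots,n$ are bounded by $1$. Mollify $V$ and $f$ at scale $\varsigma\le1$, using a smooth compactly supported kernel of integral $1$ whose moments of orders $1,\dots,n-1$ vanish. Then
$$\|V-V_\varsigma\|_\infty+\|f-f_\varsigma\|_\infty\le C\varsigma^n.$$
Let $u(t,x)=\mathbb Ef_\varsigma(X_1^{\varsigma,t,x})$, where $X^{\varsigma,t,x}$ solves the equation with coefficient $V_\varsigma$ and starts from $x$ at time $t$. The function $u$ solves the backward Kolmogorov equation. For each fixed $M$,
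$$|u(0,x_0)-\mathbb Ef(X_1)|\le C\varsigma^n,\qquad\|\nabla u\|_\infty+\|\nabla^2u\|_\infty\le C,\qquad\|\nabla^Mu\|_\infty\le C\varsigma^{1-M}.\tag{15}$$

The first bound follows from Gronwall's lemma. The others follow from the standard moment bounds for derivatives of the flow (see [1, Appendix B]). These involve only the moments of $L$ and the bounds on derivatives of positive order of the coefficient. For the last bound, apply them to $\varsigma^{-1}V_\varsigma(\varsigma\,\cdot)$ and $\varsigma^{-1}f_\varsigma(\varsigma\,\cdot)$, whose derivatives of each positive order are bounded uniformly in $\varsigma$.

**Proof of Theorem 2.** Let $R=N^\delta$ with $\delta<1/4$. Replace $V$ by $V\chi(\cdot/R)$, where $\chi$ is smooth, compactly supported and equal to $1$ on the unit ball. The derivative bounds remain uniform in $R$, and now $|V|\le CR$. The two solutions agree until they leave the ball of radius $R$, and both have uniformly bounded moments. So $\mathbb Ef(X_1)$ changes by less than any power of $1/N$.

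Run the scheme of Section 5 with this $V$. Use Proposition 5(a,b) with $p=2$, $Q=2n+2$ and $M\ge(n+1)/\delta$. Take $\varsigma=R^2\rho$ in (15). Condition on $T_j=t$ and $\hat X_j=x$. We estimate $\mathbb Eu(T_{j+1},\hat X_{j+1})-u(t,x)$ in three stages.

First use the exact signature $S$. Apply Itô's formula along $\mathsf X(x,S_{t,s})$, including the final large jump, and use the backward equation. The error is the time integral of the difference of two generators applied to $u$, with coefficients $\mathsf V$ and $V_\varsigma(\mathsf X)$. Since $\nabla u$ and $\nabla^2u$ are bounded, (12) bounds it by
$$C\,\mathbb E\int_t^{T_{j+1}}(R+|\mathsf V|)\,|\mathsf V-V_\varsigma(\mathsf X)|\,ds\le CN^{-1}R\,\varsigma^n.$$

Next replace $S$ by $\tilde S$, conditionally on $T_{j+1}$ and $y=y_{j+1}$. The difference $\Psi(x,S,y)-\Psi(x,1,y)$ is affine in $S$. By (12), its $L^M$ norm is at most $CR\rho(1+|y|)$, and by matching the same holds for $\tilde S$. Expand $u$ about $\Psi(x,1,y)$ to order $M-1$. The polynomial terms cancel. After averaging over $y$, the error is at most
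$$C(R\rho/\varsigma)^M=CR^{-M}\le CN^{-n-1}.$$

Finally replace $\tilde S$ by $\hat S$. By (11), this costs at most $CRN^{n-Q}\le CN^{-n-1}$.

Summing over the $O(N)$ steps gives $|\mathbb Eu(T_*,\hat X(1))-u(0,x_0)|\le CR\varsigma^n$. Since $|u(t,x)-f_\varsigma(x)|\le CR$, the event $\{T_*<1\}$ contributes only $CRe^{-N}$. The total error is $O(N^{(2n+1)\delta-n/\beta_a})$. Choose $N$, $\delta$ and $a$ as at the end of Section 5. ∎

**Proof of Proposition 3.** Let $\bar\nu$ be the approximating Lévy measure, with $M\ge4$ even. The regular-variation theorem of [1] gives
$$\int|y|^M|\nu-\bar\nu|(dy)=\Lambda^{1-M/\alpha+o(1)}.$$
The approximating driver has the same mean and variance as $Z$, and a uniformly bounded $M$-th moment. Mollification therefore changes $\mathbb Ef(\bar X_1)$ by $O(\varsigma^n)$, and the mollified solution $\bar X^\varsigma$ is bounded in $L^M$.

Apply Itô's formula to $u(t,\bar X^\varsigma_t)$ and expand the jump term to order $M-1$. The matched moments cancel. By (15), the total error is at most
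$$C\varsigma^n+C\varsigma^{-M}\Lambda^{2-M/\alpha}.$$
For small $\delta$ take $\varsigma=\Lambda^{-1/\alpha+\delta/n}$. The second term becomes $C\Lambda^{2-M\delta/n}$, which is negligible for large $M$. ∎

## 7. Proof of Theorem 4

Let $\nu=\sum_{l\ge1}\lambda_l\delta_{\varepsilon_l}$, where $\lambda_l=2^{-l}\varepsilon_l^{-\alpha}$. The numbers $1>\varepsilon_1>\varepsilon_2>\cdots$ will be chosen inductively to decrease very fast. Note that $\int y^2\nu(dy)\le\int y^\alpha\nu(dy)=1$. Below, $c_l\in(0,1]$ denotes constants that depend only on $l$ and $\varepsilon_1,\dots,\varepsilon_{l-1}$.

Write $\varepsilon=\varepsilon_l$ and consider the trigonometric polynomial
$$\chi(y)=(1-\cos y)\big(\cos(y-\varepsilon)-\cos\varepsilon\big)\prod_{m<l}\big(1-\cos(y-\varepsilon_m)\big)=\sum_{|j|\le l+1}\chi_je^{ijy}.$$
It satisfies $\sum|\chi_j|\le2^{l+1}$ and $\chi(0)=\chi'(0)=\chi''(0)=0$. It is nonnegative on the support of $\nu$, and it is positive only for $y\in(0,2\varepsilon)$ modulo $2\pi$.

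On that interval, the first factor is at most four times its value at $\varepsilon$, and the second is at most its value at $\varepsilon$. For small $\varepsilon$, the remaining product is at most twice its value at $\varepsilon$. Hence $\chi\le8\chi(\varepsilon)$ everywhere. Also $\chi(\varepsilon)\ge c_l\varepsilon^4$.

Let $\bar Z$ have Lévy measure $\bar\nu$ of mass at most $\Lambda_l=\lambda_l/16$. Let $\psi$ and $\bar\psi$ be the characteristic exponents of $Z$ and $\bar Z$. Because $\chi$ vanishes to third order at zero, the drifts and Gaussian parts cancel in the identity
$$\sum_j\chi_j\big(\psi(j)-\bar\psi(j)\big)=\int\chi\,d(\nu-\bar\nu)\ge\tfrac12\lambda_l\chi(\varepsilon).$$
Thus $|\psi(j)-\bar\psi(j)|\ge\eta:=c_l\varepsilon^{4-\alpha}$ for some $|j|\le l+1$, and $\eta\le1$. By continuity there is a real $\xi$ with $|\xi|\le l+1$ and $|\psi(\xi)-\bar\psi(\xi)|=\eta$.

We have $|e^{\psi(\xi)}|\ge e^{-\xi^2/2}$, and $|e^z-1|\ge|z|/4$ for $|z|\le1$. Therefore
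$$|\mathbb Ee^{i\xi Z_1}-\mathbb Ee^{i\xi\bar Z_1}|\ge c_l\varepsilon_l^{4-\alpha}.$$
Testing with normalized multiples of $\cos\xi x$ and $\sin\xi x$ shows that the supremum in the theorem is at least $c(n)\,c_l(l+1)^{-n}\varepsilon_l^{4-\alpha}$.

Choose $\varepsilon_l$ so small that also $\varepsilon_l^{1/l}\le c_l(l+1)^{-l}$. Then $\Lambda_l=\varepsilon_l^{-\alpha+o(1)}$, and the index of $\nu$ is exactly $\alpha$. For every fixed $n$ the error is at least $\Lambda_l^{1-4/\alpha-o(1)}$. ∎

## References

1. A. Kohatsu-Higa, S. Ortiz-Latorre, P. Tankov, *Optimal simulation schemes for Lévy driven stochastic differential equations*, Math. Comp. 83 (2014), 2293–2324; arXiv:1204.4877.
2. P. Tankov, *High order weak approximation schemes for Lévy-driven SDEs*, arXiv:1012.5806.
3. R. Mikulevičius, *On the rate of convergence of simple and jump-adapted weak Euler schemes for Lévy driven SDEs*, arXiv:1110.2473.
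4. M. Bossy, P. Maurer, *On the ε-Euler–Maruyama scheme for time-inhomogeneous jump-driven SDEs*, arXiv:2401.09338.
5. N. Fournier, *Simulation and approximation of Lévy-driven stochastic differential equations*, ESAIM Probab. Stat. 15 (2011), 233–248.
6. X. Zhang, *A multi-dimensional central limit bound and its application to the Euler approximation for Lévy-SDEs*, ESAIM Probab. Stat. 23 (2019), 112–135.
7. S. Kusuoka, *Approximation of expectation of diffusion processes based on Lie algebra and Malliavin calculus*, Adv. Math. Econ. 6 (2004), 69–83.
8. A. M. Davie, *Pathwise approximation of stochastic differential equations using coupling*, preprint, 2015.
9. G. Flint, T. Lyons, *Pathwise approximation of SDEs by coupling piecewise abelian rough paths*, arXiv:1505.01298.
10. J. Blanchet, J. Jin, H. Liu, *Exact simulation of multivariate diffusions and bridges*, arXiv:2610.11330.
11. T. Lyons, N. Victoir, *Cubature on Wiener space*, Proc. R. Soc. Lond. A 460 (2004), 169–198.
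12. C. Curry, K. Ebrahimi-Fard, S. Malham, A. Wiese, *Lévy processes and quasi-shuffle algebras*, Stochastics 86 (2014), 632–642.
13. D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge University Press, 2009.
14. C. Bayer, J. Teichmann, *The proof of Tchakaloff's theorem*, Proc. Amer. Math. Soc. 134 (2006), 3035–3040.
15. J. Picard, *On the existence of smooth densities for jump processes*, Probab. Theory Related Fields 105 (1996), 481–511.
16. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
17. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
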